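\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title[Failure of a sixth-order maximum principle]
{A short proof of the failure of a strong maximum principle for the sixth-order GJMS operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gong, Li, and Wei showed that on the product
\(\mathbb S^2(1)\times\mathbb S^5(1/100)\) the Ricci curvature, the
\(Q\)-curvatures of orders two, four, and six, and the sixth-order GJMS
operator are all positive, and yet this operator violates the strong maximum
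principle.  We give a short proof of their theorem from the definition of the
GJMS operators.  It uses neither the general formula for the sixth-order
operator nor the Weyl and Bach tensors.  Positivity of the whole spectrum
reduces to the inequality \(9y^2-8y+9>0\), and no constant has to be estimated
beyond two decimal places.
\end{abstract}

\maketitle

\section{Introduction}

The strong maximum principle is the usual source of positive solutions in
\(Q\)-curvature problems.  On a closed Riemannian manifold \((M^n,g)\) with
\(n>2k\), let \(P_{2k,g}\) be the GJMS operator \cite{GJMS} with leading term
\((-\Delta_g)^k\).  The associated \(Q\)-curvature and Yamabe invariant are
\[
Q^{(2k)}_g=\frac{2}{n-2k}P_{2k,g}(1),
\qquad
Y_{2k}(M,[g])=\inf_{v\in C^\infty(M)\setminus\{0\}}
\frac{\int_M vP_{2k,g}v\,dv_g}{\|v\|^2_{L^{2n/(n-2k)}}}.
\]
The strong maximum principle (SMP) for \(P_{2k,g}\) is the assertion that a
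smooth function \(u\) with \(P_{2k,g}u\ge0\) is either positive or identically
zero.

For \(k=1\), it is classical that \(Y_2>0\) gives (SMP).  For \(k=2\), Gursky
and Malchiodi \cite{GM} obtained (SMP) from \(Q^{(2)}_g>0\) and
\(Q^{(4)}_g>0\), and Hang and Yang \cite{HY} weakened the first hypothesis to
\(Y_2>0\).

For \(k\ge3\), (SMP) holds on positive Einstein manifolds \cite{Gover,FG} and,
by work of Case and Malchiodi \cite{CM}, on special Einstein products of large
dimension.  Andrade, Piccione, and Wei \cite[Conjecture~1]{APW} predicted a
positive Green function for \(P_{6,g}\) whenever \(Y_2,Y_4\ge0\) and
\(0\not\equiv Q^{(6)}_g\ge0\).  Case and Gover \cite[Conjecture~4.4]{CG}
predicted (SMP) for \(P_{2k,g}\) whenever \(Y_2,\dots,Y_{2k-2}>0\) and
\(0\not\equiv Q^{(2k)}\ge0\) for some conformal metric.  Gong, Li, and Wei
refuted both predictions with the following theorem, in which
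\(\mathbb S^m(\kappa)\) is the round sphere of sectional curvature \(\kappa\).

\begin{theorem}[{\cite[Theorem~1.1]{GLW}}]\label{thm:main}
The manifold \((M^7,g)=\mathbb S^2(1)\times\mathbb S^5(1/100)\) has the
following properties.
\begin{enumerate}
\item[(i)] \(\Ric_g\), \(Q^{(2)}_g\), \(Q^{(4)}_g\), \(Q^{(6)}_g\),
\(Y_2(M,[g])\), and \(Y_4(M,[g])\) are positive.
\item[(ii)] \(\int_M vP_{6,g}v\,dv_g>0\) for all smooth \(v\not\equiv0\).
\item[(iii)] Some smooth function \(u\) satisfies \(P_{6,g}u>0\) and
\(\min_Mu<0\).  Thus \(P_{6,g}\) violates \textup{(SMP)}, and its Green
function is not positive.
\end{enumerate}
Consequently \cite[Conjecture~1]{APW} and the case \(k=3\) of
\cite[Conjecture~4.4]{CG} are false.
\end{theorem}

In this note we give a simpler proof.  The argument in \cite{GLW}, the only
earlier one we know of, starts from the general formulas for \(P_6\) and
\(Q^{(6)}\) recorded in \cite{CH} and computes the Weyl and Bach tensors of the
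product.  It then divides the spectrum into several ranges, which are handled
by monotonicity arguments and exact endpoint values, and it appeals to a
theorem of \cite{GM} for \(Y_4>0\).

We use none of these steps.  By symmetry, the ambient metric of the product
solves an ordinary differential equation.  Differentiating that equation once
gives the spectra of \(P_2\), \(P_4\), and \(P_6\) together, in terms of the two
eigenvalues of the Schouten tensor.  Rough bounds on these two numbers then
suffice, and one inequality covers every eigenvalue of \(P_6\).  Apart from the
definition of the operators, we need only spherical harmonics, the Sobolev
inequality, and the existence of a Green function for an invertible elliptic
operator.

We retain from \cite{GLW} the example itself and the following way of producing
\(u\).

\begin{lemma}[{cf.\ \cite[Lemma~1.2]{GLW}}]\label{lem:obstruction}
Suppose that a linear operator \(P\) on \(C^\infty(M)\) satisfies \(P1=c\) and
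\(P\psi=\lambda\psi\), where \(c>\lambda>0\) are constants and
\(\min_M\psi=-1\).  Then some smooth \(u\) has \(Pu>0\) and \(\min_Mu<0\).
\end{lemma}

\begin{proof}
Take \(u=\theta+\psi\) with \(\lambda/c<\theta<1\).  Its minimum is
\(\theta-1<0\), and \(Pu\ge\theta c-\lambda>0\).
\end{proof}

\begin{remark}
Computing GJMS operators by iterating the ambient Laplacian is an established
method.  Fefferman and Graham used it for Einstein metrics \cite{FG} and in
their proof of Juhl's formulas \cite{FG13}.  Closest to our calculation is that
of Case and Malchiodi \cite{CM} for special Einstein products, whose ambient
metric Gover and Leitner \cite{GL} found in closed form.  The product
considered here is not special, but we need only a few Taylor coefficients of
its ambient metric.
\end{remark}

\section{Ambient formulas and the product metric}

We first recall the definition of \(P_{2k,g}\) for \(n=7\).  Primes denote
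derivatives in \(\rho\), and identities in \(\rho\) are identities of Taylor
series at \(\rho=0\).  By \cite[Proposition~2.6 and Theorem~2.9]{FG}, there is a
family of metrics \(g_\rho\) on \(M\) with \(g_{\rho=0}=g\), unique as a Taylor
series, for which
\[
\widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\]
is Ricci-flat to infinite order at \(\rho=0\).  Put
\(S=\frac12g_\rho^{-1}g_\rho'\) and \(H=\tr S\).  Since
\(g_\rho^{-1}g_\rho''=2S'+4S^2\), the tangential and \(\rho\rho\) components of
\(\Ric_{\widetilde g}=0\), given in \cite[(3.17)]{FG}, read
\begin{equation}\label{eq:ambient}
5S+H-2\rho(S'+HS)=g_\rho^{-1}\Ric_{g_\rho},
\qquad
H'=-\tr S^2.
\end{equation}
Here scalars stand for multiples of the identity where appropriate.  The GJMS
operators are defined by
\begin{equation}\label{eq:GJMS}
P_{2k,g}v=(-\Delta_{\widetilde g})^k\bigl(t^{k-7/2}v\bigr)\big|_{t=1,\,\rho=0},
\end{equation}
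and for a function \(F\) independent of \(t\) one has
\begin{equation}\label{eq:Laplacian}
-\Delta_{\widetilde g}(t^wF)
=t^{w-2}\bigl[2\rho(F''+HF')-(2w+5)F'-\Delta_{g_\rho}F-wHF\bigr];
\end{equation}
see \cite[Proposition~2.1 and (3.5)]{GJMS} or \cite[Section~2]{CM}.

Now let \(g=g_1\oplus g_2\) be any product of round metrics on
\(\mathbb S^2\times\mathbb S^5\), scaled to have scalar curvature \(12\).  Its
Schouten endomorphism is \(A=\frac15(g^{-1}\Ric_g-1)\), and \(\tr A=1\).  Let
\(a\) and \(b\) be the eigenvalues of \(A\) along \(\mathbb S^2\) and
\(\mathbb S^5\), and set
\[
\sigma=\tr A^2=2a^2+5b^2,
\qquad
\tau=\tr A^3=2a^3+5b^3.
\]

\begin{proposition}\label{prop:spectrum}
Let \(\phi\) be a product of spherical harmonics with
\(-\Delta_{g_1}\phi=x\phi\) and \(-\Delta_{g_2}\phi=y\phi\), and put \(z=x+y\).
Then \(P_{2k,g}\phi=\Lambda_{2k}(x,y)\phi\) for \(k=1,2,3\), where
\begin{align}
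\Lambda_2&=z+\tfrac52,\label{eq:L2}\\
\Lambda_4&=z^2+(5-4a)x+(5-4b)y+3\bigl(\tfrac74-\sigma\bigr),\label{eq:L4}\\
\Lambda_6&=z^3+z(\alpha x+\beta y)+L(a)x+L(b)y+c,\label{eq:L6}
\end{align}
with \(\alpha=\frac{15}2-16a\), \(\beta=\frac{15}2-16b\), and
\[
L(s)=\tfrac{59}4-\tfrac{52}3\sigma+s\bigl(\tfrac{256}3s-40\bigr),
\qquad
c=\tfrac{45}8-\tfrac{50}3\sigma+\tfrac{80}3\tau.
\]
\end{proposition}

\begin{proof}
By uniqueness, the Taylor coefficients of \(g_\rho\) are invariant under
\(O(3)\times O(6)\), so they are constant linear combinations of \(g_1\) and
\(g_2\).  Hence \(g_\rho\) merely rescales the two factors, and
\(\Ric_{g_\rho}=\Ric_g\).  The endomorphism \(E=g_\rho^{-1}g\) acts on the
factors by scalars \(e_1(\rho)\) and \(e_2(\rho)\), and it satisfies
\(E'=-2SE\).  The right-hand side of the first equation in \eqref{eq:ambient}
is \(E(5A+1)\).

At \(\rho=0\), \eqref{eq:ambient} and its trace give \(H=1\), \(S=A\), and
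\(H'=-\sigma\).  Differentiating the first equation there gives
\(3S'-\sigma-2A=-2A(5A+1)\), that is, \(3S'=\sigma-10A^2\).  Therefore, at
\(\rho=0\),
\begin{equation}\label{eq:jets}
E'=-2A,\qquad
E''=4S^2-2S'=\tfrac23(16A^2-\sigma),\qquad
H''=-2\tr(SS')=\tfrac23(10\tau-\sigma).
\end{equation}

Set \(m_j=e_1x+e_2y+\frac j2H\).  Since
\(-\Delta_{g_\rho}\phi=(e_1x+e_2y)\phi\), formula \eqref{eq:Laplacian} shows
that \(-\Delta_{\widetilde g}\) maps \(t^{-j/2}f(\rho)\phi\) to
\(t^{-(j+4)/2}(D_jf)\phi\), where
\[
D_jf=2\rho(f''+Hf')+(j-5)f'+m_jf.
\]
By \eqref{eq:GJMS}, \(\phi\) is an eigenfunction of \(P_2\), \(P_4\), and
\(P_6\), and the eigenvalues are the values at \(\rho=0\) of \(D_51\),
\(D_7D_31\), and \(D_9D_5D_11\).  Now \(D_j1=m_j\) and
\(D_5m_1=2\rho(m_1''+Hm_1')+m_1m_5\).  Thus, at \(\rho=0\),
\[
\Lambda_2=m_5,\qquad
\Lambda_4=m_3m_7+2m_3',\qquad
\Lambda_6=m_1m_5m_9+\bigl[8m_1'+4(m_1m_5)'\bigr]+8m_1''.
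\]
At this point \(m_j=z+\frac j2\) and \(m_j'=-2(ax+by)-\frac j2\sigma\), which
gives \eqref{eq:L2} and \eqref{eq:L4}.  Using also \eqref{eq:jets}, we find
that the three terms of \(\Lambda_6\) are
\begin{align*}
m_1m_5m_9&=z^3+\tfrac{15}2z^2+\tfrac{59}4z+\tfrac{45}8,\\
8m_1'+4(m_1m_5)'&=-(16z+40)(ax+by)-(12z+14)\sigma,\\
8m_1''&=\tfrac{256}3(a^2x+b^2y)-\tfrac{16}3\sigma z
+\tfrac{80}3\tau-\tfrac83\sigma.
\end{align*}
Their sum is \eqref{eq:L6}.
\end{proof}

\section{Spectral estimates and proof of the theorem}

Multiplying \(g\) by a positive constant multiplies each \(P_{2k,g}\) by a
positive constant, so it does not affect Theorem~\ref{thm:main}.  We multiply
by \(11/60\).  The sectional curvatures of the factors become \(60/11\) and
\(3/55\), the Ricci eigenvalues become \(60/11\) and \(12/55\), and the scalar
curvature becomes \(12\).  Hence \(a=49/55\) and \(b=-43/275\), and the first
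nonzero Laplace eigenvalues of \(\mathbb S^2\) and \(\mathbb S^5\) are
\(x_1=120/11\) and \(y_1=3/11\).  We shall use only that
\begin{equation}\label{eq:rough}
0.88<a<0.9,\qquad -0.16<b<-0.15,\qquad x_1>7,\qquad y_1<\tfrac13.
\end{equation}

The first two bounds give \(1.65<\sigma<1.75\) and \(\tau>1.3\).  It follows
that \(c>5-30+34\), and that \(\frac{59}4-\frac{52}3\sigma\) lies in
\((-15.6,-13.8)\).  The remaining term \(s(\frac{256}3s-40)\) of \(L(s)\)
exceeds \(30\) at \(s=a\) and lies in \((7.9,8.6)\) at \(s=b\).  Altogether,
\begin{equation}\label{eq:coefficients}
\alpha>-7,\qquad 9<\beta<11,\qquad L(a)>0,\qquad -8<L(b)<-5,\qquad c>9.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Products of spherical harmonics form an orthogonal basis of \(L^2(M)\), so
Proposition~\ref{prop:spectrum} diagonalizes the three operators.

(i) Both Ricci eigenvalues are positive.  Taking \(x=y=0\) in
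\eqref{eq:L2}--\eqref{eq:L6} gives
\[
Q^{(2)}_g=1,\qquad
Q^{(4)}_g=2\bigl(\tfrac74-\sigma\bigr)>0,\qquad
Q^{(6)}_g=2c>0.
\]
All coefficients in \eqref{eq:L2} and \eqref{eq:L4} are positive, so
\(\Lambda_{2k}\ge\varepsilon(1+z)^k\) for \(k=1,2\) and some \(\varepsilon>0\).
Hence \(\int_M vP_{2k,g}v\,dv_g\) dominates a positive multiple of
\(\|v\|_{H^k}^2\).  The Sobolev inequality gives \(Y_2>0\) and \(Y_4>0\).

(ii) Every Laplace eigenvalue \(x\) of \(\mathbb S^2\) is zero or exceeds
\(7\).  Thus \(z^2\ge x^2\ge7x\), and so \(z^3+\alpha xz\ge0\).  By
\eqref{eq:L6} and \eqref{eq:coefficients}, every eigenvalue of \(P_{6,g}\)
satisfies
\[
\Lambda_6(x,y)\ge9y^2-8y+9=4(y-1)^2+5y^2+5\ge5.
\]

(iii) Let \(\psi\) be a first spherical harmonic on \(\mathbb S^5\) with
minimum \(-1\), viewed as a function on \(M\).  Its eigenvalue
\(\lambda=\Lambda_6(0,y_1)\) is positive by (ii), and
\[
\frac{\lambda-c}{y_1}=y_1^2+\beta y_1+L(b)<\frac19+\frac{11}3-5<0.
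\]
Since \(P_{6,g}1=c\), Lemma~\ref{lem:obstruction} provides \(u\) with
\(P_{6,g}u>0\) and \(\min_Mu<0\).  By (ii), the self-adjoint elliptic operator
\(P_{6,g}\) is invertible, and its Green function \(G\) satisfies
\(u(p)=\int_MG(p,\cdot)\,P_{6,g}u\,dv_g\).  Evaluating at a point where
\(u<0\) shows that \(G\) takes negative values.

By (i), the hypotheses of both conjectures hold, and by (iii) their
conclusions fail.
\end{proof}

\begin{remark}
Proposition~\ref{prop:spectrum} admits two independent checks, neither of which
is needed above.  For \(a=b=1/7\), formula \eqref{eq:L6} becomes
\((z+\frac52)(z+\frac{27}{14})(z+\frac{11}{14})\), which is the Einstein
factorization of \cite{Gover,FG}.  For the metric of Theorem~\ref{thm:main} in
its original scale, the proposition gives \(Q^{(4)}_g=271/100000\) and
\(Q^{(6)}_g=3533109/20000000\), in agreement with \cite{GLW}.
\end{remark}

\begin{remark}
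After rescaling, \(\mathbb S^2(1)\times\mathbb S^5(r)\) satisfies
\eqref{eq:rough} whenever \(1/110<r<1/90\), so the same proof applies to these
metrics.  The sharper computations of \cite[Propositions~3.1 and~4.1]{GLW}
reach a larger interval of \(r\), which Theorem~\ref{thm:main} does not require.
\end{remark}

\end{document}
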